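\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\bM}{\mathbf M}
\newcommand{\bm}{\mathbf m}
\newcommand{\Tc}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}

\title{Optimal prior-free prediction of rare species variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ observations from a population with an unknown number of species, one wishes to predict how many species will have each frequency in an enlarged sample of size $n+m=Tn$. Bayesian answers are available in closed form under Gibbs-type priors. We determine the accuracy that can be reached with no assumption on the population. For the whole vector of frequency counts, the minimax $\ell_1$ risk is of exact order $(n/\log n)^{1-1/(2T)}$ for each $T>1$, and we find its order uniformly over $m\ge\delta n$. In contrast with the number of unseen species, the parametric rate is attained for no $T>1$. For a single count, and for the number of species with frequency at most $l$, we find the exact minimax exponent. It passes through as many as three phases while $l$ grows on the logarithmic scale. The upper bounds are attained by explicit estimators, which approximate the posterior mean under every prior.

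\medskip\noindent
\emph{Keywords:} Bayesian nonparametrics; frequency counts; Gibbs-type random partitions; Laguerre polynomials; minimax risk; rare species; species sampling problems.
\end{abstract}

\section{Introduction}

Let $(X_n)_{n\ge1}$ be an exchangeable sequence of species labels in $[0,1]$ whose directing random probability measure $\tilde P$ is almost surely discrete. Given $\tilde P=P=\sum_ip_i\delta_{x_i}$, the labels are independent with law $P$. We call $P$ a \emph{population} and write $\E_P$ for the corresponding expectation. The law of $\tilde P$ is the \emph{prior}. The first $n$ labels display $K_n$ distinct species, of which $M_{l,n}$ have frequency $l$. The vector $\bM_n=(M_{l,n})_{l\ge1}$ collects the \emph{frequency counts}.

Having observed a basic sample $(X_1,\dots,X_n)$, one has to predict the composition of an enlarged sample. Throughout,
\[
N=n+m,\qquad T=N/n
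\]
denote the size of the enlarged sample and the extrapolation ratio. Besides $\bM_N$, two derived quantities matter in ecology and genomics. The first is the \emph{rare species variety} $M_{\le l,N}=\sum_{j=1}^lM_{j,N}$. The second is the number $U_{l,m}$ of species that are absent from the basic sample and have frequency $l$ in the additional one.

\subsection{Gibbs-type estimators}

A prior is of Gibbs type \cite{GP} with parameter $\sigma<1$ if each partition of $\{1,\dots,n\}$ with block sizes $n_1,\dots,n_k$ is induced with probability
\begin{equation}\label{gibbs}
V_{n,k}\prod_{i=1}^k(1-\sigma)_{n_i-1},
\end{equation}
where $(a)_j$ is the ascending factorial. The Dirichlet and the two-parameter Poisson--Dirichlet processes belong to this class. After work on $K_N$ in \cite{LMP}, Favaro, Lijoi and Pr\"unster \cite{FLP} computed the conditional factorial moments of $M_{l,N}$ and $U_{l,m}$ under \eqref{gibbs}. They proposed the conditional means as estimators of the rare species variety. Later developments are reviewed in \cite{BFN}.

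These estimators are optimal for the prior from which they come. They leave open how well the rare species variety can be predicted when the population is not known to resemble a draw from such a prior, and how much of the prediction is fixed by the data alone.

\subsection{Distribution-free results}

Good and Toulmin \cite{GT} gave series for $K_N$ and $M_{l,N}$ that are unbiased under Poisson sampling, and Efron and Thisted \cite{ET} smoothed the first one. For $K_N$ the theory is well developed. Orlitsky, Suresh and Wu \cite{OSW} proved that prediction is possible up to $T$ of order $\log n$. Polyanskiy and Wu \cite{PW} showed that the minimax error is $n^{1-\min\{1/2,1/T\}}$ up to logarithmic factors, and Eriksson \cite{Er} improved these factors in the upper bound. Results under power-law tails are in \cite{FN}.

Less is known about the frequency counts. Hao and Li \cite{HL} extended the logarithmic horizon to new species with a prescribed multiplicity. Camerlenghi et al.\ \cite{CFNP} did so for the singletons that remain singletons. Jana, Polyanskiy and Wu \cite{JPW} treated the whole vector in a different model, where the enlarged sample is an arbitrary fixed urn. There the optimal error is of order $n/\log n$ for fixed $T$. In the species sampling model the optimal rate was, to our knowledge, known neither for $\bM_N$ nor for $M_{l,N}$ and $M_{\le l,N}$ as functions of $l$.

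\subsection{Aims and outline of the paper}

Our goal is to find these rates. Writing the minimax error as $n^{1-\gamma+o(1)}$ for fixed $T>1$, the exponents are as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Target & $\gamma$\\
\hline
$K_N$ (known \cite{PW}) & $\min\{1/2,\,1/T\}$\\
$M_{l,N}$ or $M_{\le l,N}$, with $l=o(\log n)$ & $\min\{1/2,\,1/T\}$\\
the vector $(U_{l,m})_{l\ge1}$ & $\min\{1/2,\,1/(2T-1)\}$\\
$M_{l,N}$ or $M_{\le l,N}$, with $l\sim\beta\log n$ and $\beta\ge1/(4T)$ & $1/(2T)$\\
the vector $\bM_N$ & $1/(2T)$\\
\hline
\end{tabular}
\end{center}
The familiar rule that the parametric rate holds up to $m=n$ therefore fails for the frequency counts. For $T\ge2$ the exponent is halved, and the whole loss is incurred by the time $l$ reaches $(\log n)/(4T)$. For $\bM_N$ we determine the risk up to constants, with no logarithmic gap. For single counts we also cover populations with few observed species, such as power laws.

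Several of our tools have precedents. Laguerre expansions of Poisson mixtures were used in \cite{He,CG}, and Bessel and Laguerre functions appear in the bias analysis of \cite{OSW}. The function $F_T$ in \eqref{F} corresponds to the two-constants bound of \cite{PW}, evaluated at another point. Lower bounds from two priors with nearly equal Poisson mixtures follow \cite{WY,PW}. The main new step is the correction \eqref{Top} of the truncated expansion, together with a matching pair of priors.

Section~\ref{s2} constructs the estimators and states the results. Section~\ref{s3} relates them to Bayesian estimators. The proofs are in Section~\ref{s4}.

\section{Prediction of cluster frequencies}\label{s2}

\subsection{A transform of the frequency counts}

Let $L_k^{(\alpha)}$ be the Laguerre polynomials and $J_s$ the Bessel functions. Set
\[
L_k=L_k^{(0)},\qquad Q_k=-L_k'=L^{(1)}_{k-1},\qquad j_s(x)=x^{-s/2}J_s(2\sqrt x),\qquad \pi_k(\lambda)=e^{-\lambda}\frac{\lambda^k}{k!},
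\]
with $Q_0=0$. The starting point is the classical identity \cite[(5.1.16)]{Sz}
\begin{equation}\label{gen}
\sum_{k\ge0}\pi_k(\lambda)L_k(x)=j_0(x\lambda).
\end{equation}
Its right-hand side depends only on the product $x\lambda$, so that enlarging the sample amounts to rescaling $x$.

For a population $P$ let $m_l=\sum_i\pi_l(Np_i)$ and $\bm=(m_l)_{l\ge1}$. These are the expected counts in a sample of Poisson size with mean $N$. Put
\[
\psi(y)=\sum_i\{1-j_0(yNp_i)\},\qquad \phi(y)=\psi'(y)=\sum_iNp_i\,j_1(yNp_i).
\]
For a function $f$ on $(0,\infty)$ define $a(f)=(a_l(f))_{l\ge1}$ by
\begin{equation}\label{al}
a_l(f)=\frac1l\int_0^\infty ye^{-y}Q_l(y)f(y)\dd y=\int_0^\infty e^{-y}\{L_{l-1}(y)-L_l(y)\}f(y)\dd y .
\end{equation}
By \eqref{gen} and orthogonality,
\begin{equation}\label{inv}
m_l=-\int_0^\infty e^{-y}L_l(y)\psi(y)\dd y=a_l(\phi).
\end{equation}

Let $n\ge8$, $n_*=n-n^{2/3}$ and $T_*=N/n_*$, and draw an independent Poisson variable $\nu$ with mean $n_*$. Under $P$, the species frequencies in $(X_1,\dots,X_\nu)$ are independent Poisson variables with means $n_*p_i$. Hence
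\begin{equation}\label{hat}
\hat\psi(y)=\sum_{k\ge1}M_{k,\nu}\{1-L_k(T_*y)\},\qquad \hat\phi(y)=\sum_{k\ge1}M_{k,\nu}\,T_*Q_k(T_*y)
\end{equation}
are unbiased for $\psi(y)$ and $\phi(y)$. Inserting them in \eqref{inv} gives back the Good--Toulmin series. Their standard deviations grow like $e^{T_*y/2}$, so we shall use them only up to a cutoff. Our estimators are set to zero on the event $\nu>n$, whose probability is at most $e^{-cn^{1/3}}$. Since all losses are convex, $\nu$ can be averaged out without increasing the risk.

\subsection{The whole vector of counts}

Let $z=T_*^{-1}\log(n/\log n)-1$. If $z<4$, set $\hat\bM=0$. Otherwise, for a function $f$ on $[0,z]$, put
\[
g(y)=e^{T_*(y-z)/2},\qquad Df=f(z)-2f(z-1/T_*)+f(z-2/T_*),\qquad f^\circ=f-\frac{Df}{Dg}\,g,
\]
and define
\begin{equation}\label{Top}
\Tc f(y)=\begin{cases}f^\circ(y),&y\le z,\\
f^\circ(z)+T_*(y-z)\{f^\circ(z)-f^\circ(z-1/T_*)\},&y>z.\end{cases}
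\end{equation}
The linear map $\Tc$ reproduces affine functions and annihilates $g$. The first property reduces the bias due to very rare species. The second reduces the noise due to the counts $M_{k,\nu}$ with $k$ close to $T_*z/4$. The estimator is
\[
\hat\bM=a(\Tc\hat\phi).
\]
It is linear in the observed counts, and its coefficients are integrals of polynomials against exponentials.

Define the minimax risk
\[
R_{n,m}=\inf_{\check\bM}\sup_P\E_P\sum_{l\ge1}|\check M_l-M_{l,n+m}|,
\]
where $\check\bM$ ranges over all, possibly randomized, functions of the basic sample.

\begin{thm}\label{t1}
For every $\delta>0$ there are $c,C>0$ and $n_0$ such that, for all $n\ge n_0$ and $m\ge\delta n$,
\begin{equation}\label{rate}
c\,\frac{(n+m)\,e^{-\Lambda/2}}{1+\Lambda}\le R_{n,m}\le C\,\frac{(n+m)\,e^{-\Lambda/2}}{1+\Lambda},\qquad \Lambda=\frac n{n+m}\log\frac n{\log n}.
\end{equation}
The upper bound is attained by $\hat\bM$. The lower bound holds for the Bayes risk of a suitable prior. In particular, for fixed $T>1$,
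\[
R_{n,m}\asymp\Bigl(\frac n{\log n}\Bigr)^{1-1/(2T)}.
\]
\end{thm}

Thus, within the range $m\ge\delta n$, one has $R_{n,m}=o(n+m)$ if and only if $m=o(n\log n)$. For fixed $T$ the risk is polynomially larger than $\sqrt n$, however close $T$ is to one. It is polynomially smaller than the risk $n/\log n$ of the urn model in \cite{JPW}.

\subsection{Single counts and the rare species variety}

For single counts a simpler estimator, with a data-driven cutoff, gives a bound that adapts to the population. Let
\begin{equation}\label{tilde}
\tilde M_l=\sum_{k\ge1}M_{k,\nu}\int_0^{\hat z}e^{-y}L_l(y)\{L_k(T_*y)-1\}\dd y,\qquad \hat z=\frac{\log(2+K_\nu)}{T_*},
\end{equation}
and, for $0<\rho\le1$,
\begin{equation}\label{F}
F_T(\rho)=\min\Bigl\{\frac12,\ \frac1{T(1+\rho)}\Bigr\}.
\end{equation}

\begin{thm}\label{t2}
For every $T_0$ there is $C$ with the following property. If $n\ge8$ and $1\le T\le T_0$, then for every population $P$, every $l\ge1$ and every $\rho\in(0,1]$,
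\[
\E_P|\tilde M_l-M_{l,N}|\le C\,l\rho^{-l}\,\kappa^{1-F_T(\rho)}(\log\kappa)^2,\qquad \kappa=2+\E_PK_n .
\]
\end{thm}

Optimizing in $\rho$ leads to the exponent
\begin{equation}\label{gamma}
\gamma(T,\beta)=\sup_{0<\rho\le1}\{F_T(\rho)+\beta\log\rho\},\qquad\beta\ge0 .
\end{equation}
The expression in braces is concave in $\log\rho$. With $s=\sqrt{1-4\beta T}$ and $0\cdot\infty=0$, differentiation gives
\[
\gamma(T,\beta)=\begin{cases}
\dfrac12-\beta\log\dfrac T{2-T},&0\le\beta<\dfrac{2-T}4,\\[8pt]
\dfrac{1+s}{2T}-\beta\log\dfrac{1+s}{1-s},&\dfrac{(2-T)_+}4\le\beta\le\dfrac1{4T},\\[8pt]
\dfrac1{2T},&\beta\ge\dfrac1{4T}.
\end{cases}
\]
The first phase is present only if $T<2$. The next result shows that \eqref{gamma} cannot be improved.

\begin{thm}\label{t3}
Let $n\to\infty$ with $N/n\to T\in(1,\infty)$. Let $\kappa=\kappa_n\to\infty$ with $\kappa\le n$, and let $l=l_n\ge1$ satisfy $l/\log\kappa\to\beta\in[0,\infty)$. If $\Theta$ is either $M_{l,N}$ or $M_{\le l,N}$, then
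\[
\inf_{\check\Theta}\ \sup_{P:\,\E_PK_n\le\kappa}\E_P|\check\Theta-\Theta|=\kappa^{1-\gamma(T,\beta)+o(1)}.
\]
This rate is attained by $\tilde M_l$ and by $\sum_{j\le l}\tilde M_j$, respectively, which do not depend on $\kappa$.
\end{thm}

The choice $\kappa=n$ puts no restriction on $P$. The counts of the new species have an exponent of their own.

\begin{cor}\label{c1}
If $N/n\to T\in(1,\infty)$, then
\[
\inf_{\check U}\sup_P\E_P\sum_{l\ge1}|\check U_l-U_{l,m}|=n^{1-\min\{1/2,\,1/(2T-1)\}+o(1)}.
\]
\end{cor}

The total number of new species can be predicted at the parametric exponent for $m\le n$. For their frequency counts this is so only for $m\le n/2$.

\begin{rmk}
Theorem~\ref{t3} and Corollary~\ref{c1} identify exponents, and leave the subpolynomial factors open. Theorem~\ref{t1} does not cover $m=o(n)$.
\end{rmk}

\section{Illustrations}\label{s3}

\subsection{Arbitrary priors}

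The upper bounds hold for every population, so they can be integrated against any prior. By the conditional Jensen inequality, Theorem~\ref{t1} gives
\[
\E\sum_{l\ge1}\bigl|\E[M_{l,N}\mid X_1,\dots,X_n]-\hat M_l\bigr|\le C\,\frac{Ne^{-\Lambda/2}}{1+\Lambda}
\]
for every almost surely discrete $\tilde P$. In this sense $\hat\bM$ is an approximate conditional formula common to all priors, whether or not they are of Gibbs type.

Theorem~\ref{t2} gives a relative version. Under the two-parameter Poisson--Dirichlet prior with $0<\sigma<1$, both $\E K_n$ and $\E M_{l,n}$ are of order $n^\sigma$ for fixed $l$ \cite[Chapter~3]{Pi}. For fixed $l$ and $T$, the estimator of \cite{FLP} and $\tilde M_l$ then differ in mean by at most $n^{\sigma(1-\min\{1/2,1/T\})+o(1)}$, which is $o(n^\sigma)$.

\subsection{Gibbs-type priors}

In the opposite direction, Gibbs-type estimators with $\sigma\ge0$ are not uniformly consistent, even if their parameters are fitted to the data.

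\begin{prp}\label{p1}
Let $\hat U_l$ be the conditional mean of $U_{l,m}$ under \eqref{gibbs}, where $\sigma\in[0,1)$ and the weights $V$ may be chosen as functions of the basic sample. If $N/n\to T\in(1,\infty)$ and $P$ is uniform on $\lfloor m/2\rfloor$ species, then
\[
\E_P\bigl(|\hat U_1-U_{1,m}|+|\hat U_2-U_{2,m}|\bigr)\ge(1+o(1))\,\frac m2\,e^{-2N/m}.
\]
\end{prp}

\subsection{A genomic design}

The tomato library analysed in \cite{FLP} has $n=2586$ and $K_n=1825$. For $m=1000$ one has $T\approx1.39$. The exponent is $1/2$ for the number of genes and about $0.36$ for their frequency counts. The last phase of \eqref{gamma} begins at $l=(\log K_n)/(4T)\approx1.4$, below the thresholds $3$, $4$ and $5$ used there. This is only an informal reading of an asymptotic result, but it suggests that the last phase is the relevant one at such sample sizes.

\section{Proofs}\label{s4}

We write $c,C$ for positive constants that may change from line to line, and $(l)_{[s]}$ for the descending factorial. The following formulae are standard; see \cite[Chapter~5]{Sz} and \cite[Sections~10.6, 10.17, 18.14]{DLMF}. For integers $\alpha,s\ge0$, the polynomials $L^{(\alpha)}_d$ are orthogonal for the weight $y^\alpha e^{-y}$, with squared norms $(d+\alpha)!/d!$, and
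\begin{gather}
(y^{\alpha+1}e^{-y}L^{(\alpha+1)}_{d-1})'=d\,y^\alpha e^{-y}L_d^{(\alpha)},\qquad |L_d^{(\alpha)}(y)|\le\binom{d+\alpha}de^{y/2},\label{lag}\\
j_s'=-j_{s+1},\qquad (x^{s+1}j_{s+1})'=x^sj_s,\qquad |j_s(x)|\le C_sx^{-s/2-1/4}.\label{bes}
\end{gather}
We begin with four lemmas.

\begin{lem}\label{l1}
Let $v_k(x)=xe^{-x/2}Q_k(x)$ for $k\ge1$.
\begin{enumerate}
\item[(a)] For all $x>0$, $|v_k(x)|\le2k$ and $v_k'(x)^2\le k\max\{k/x,1/4\}$.
\item[(b)] For $0<x\le2k$, $|v_k(x)|\le C(kx)^{1/4}$ and $|v_k'(x)|\le Ck^{3/4}x^{-1/4}$.
\item[(c)] For $y\ge0$ and $0<\rho\le1$, $|L_l(y)|\le(l+1)\rho^{-l}e^{y\rho/(1+\rho)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $v_k=ke^{-x/2}(L_{k-1}-L_k)$, we have $|v_k|\le2k$. The function $v=v_k$ solves $v''+(k/x-1/4)v=0$, and $\int_0^\infty v^2x^{-1}\dd x=k$. The quantity $H=v'^2+(k/x-1/4)v^2$ vanishes at infinity and has derivative $-kv^2/x^2$. Hence
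\begin{equation}\label{energy}
H(x)=k\int_x^\infty v(t)^2t^{-2}\dd t\le k^2/x .
\end{equation}
For $x\le4k$ we have $v'^2\le H$. On $[4k,\infty)$ the function $v^2$ is convex and tends to zero, so $vv'\le0$. Then $(v'^2)'=2(1/4-k/x)vv'\le0$, and $v'(x)^2\le H(4k)\le k/4$. This proves (a).

The first bound in (b) is Erd\'elyi's estimate $|k^{-1/2}x^{1/2}e^{-x/2}L^{(1)}_{k-1}(x)|\le C(kx)^{-1/4}$ for $x\le2k$; see \cite{AW} or \cite[Lemma~1.5.3]{Th}. Use it in \eqref{energy} on $[x,2k]$, and add $H(2k)\le k/2$. This gives $H(x)\le Ck^{3/2}x^{-1/2}$, which is the second bound.

For (c), we have $\sum_{l\ge0}(L_l-L_{l-1})(y)t^l=\exp\{-yt/(1-t)\}$, with $L_{-1}=0$. On $|t|=\rho<1$ the modulus of this function is at most $e^{y\rho/(1+\rho)}$. Apply Cauchy's estimate and sum the differences. The case $\rho=1$ is a limit.
\end{proof}

For $z\ge1$ define
\begin{gather*}
\|a\|_z^2=\sum_{l\ge1}(1+l/z)^{3/2}a_l^2,\\
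A(f)^2=\int_0^\infty(y\wedge1)(1+y/z)e^{-y}f^2\dd y,\qquad B(f)^2=\int_0^\infty(y/z)^2e^{-y}f'^2\dd y .
\end{gather*}

\begin{lem}\label{l2}
Let $s\ge0$, and let $f$ be piecewise $C^s$, with continuous derivatives of all orders less than $s$. Suppose that $f,\dots,f^{(s)}$ grow at most polynomially. Then
\begin{equation}\label{pars}
\sum_l(l)_{[s+1]}a_l(f)^2\le\int_0^\infty y^{s+1}e^{-y}(f^{(s)})^2\dd y,\qquad \sum_la_l(f)^2\le4\int_0^\infty e^{-y}f^2\dd y .
\end{equation}
If $s\ge1$, then moreover
\begin{equation}\label{AB}
\|a(f)\|_1\le\sqrt{2z}\,\|a(f)\|_z,\qquad \|a(f)\|_z^2\le C\,A(f)\{A(f)+B(f)\}.
\end{equation}
\end{lem}

\begin{proof}
Write $a_l=a_l(f)$. By \eqref{lag} and $s$ integrations by parts,
\[
\int_0^\infty y^{s+1}e^{-y}L^{(s+1)}_{l-s-1}f^{(s)}\dd y=(-1)^s(l)_{[s+1]}a_l .
\]
Bessel's inequality gives the first bound in \eqref{pars}. Next let $G(y)=\int_0^yf$. Then $a_l=-\int e^{-y}L_lG$, so $\sum_la_l^2\le\int e^{-y}G^2$. Since $\int e^{-y}G^2=2\int e^{-y}Gf$, the Cauchy--Schwarz inequality gives the second bound.

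Apply the first bound with $s=0$ to $f1_{(0,1]}$, and the second to $f1_{(1,\infty)}$. This gives $\sum_la_l^2\le CA(f)^2$. Together with the cases $s=0,1$ for $f$ itself, we obtain
\[
\sum_l(1+l/z)a_l^2\le CA(f)^2,\qquad\sum_l(1+l/z)^2a_l^2\le C\{A(f)^2+B(f)^2\}.
\]
Both parts of \eqref{AB} now follow from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{l3}
For every population and $N\ge2$,
\[
\E_P\|\bM_N-\bm\|_1\le C\sqrt{N\log N},\qquad \E_P|M_{l,N}-m_l|\le2\sqrt{\E_PK_N}+1 .
\]
\end{lem}

\begin{proof}
Let $\nu'$ be an independent Poisson variable with mean $N$. One observation changes the counts by at most $2$ in $\ell_1$, so $\E\|\bM_N-\bM_{\nu'}\|_1\le2\sqrt N$. The variable $M_{l,\nu'}$ has mean $m_l$ and variance at most $m_l$. As $\sum_llm_l=N$,
\begin{equation}\label{fluct}
\E\|\bM_{\nu'}-\bm\|_1\le\sum_{l\le N}\sqrt{m_l}+2\sum_{l>N}m_l\le\sqrt{N(1+\log N)}+2 .
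\end{equation}
For the second claim, write $M_{l,N}$ as the number of species with frequency at least $l$, minus the number with frequency at least $l+1$. Each of these is a sum of negatively correlated indicators, so its variance is at most $\E_PK_N$. The binomial law with parameters $(N,p_i)$ is within total variation distance $p_i$ of the Poisson law with the same mean \cite{BH}. Hence $|\E_PM_{l,N}-m_l|\le1$.
\end{proof}

The last lemma is the source of the lower bounds.

\begin{lem}\label{l4}
Fix $\delta>0$ and a smooth function $\eta$ on the real line that vanishes outside $[0,1]$. There are $\varepsilon,C>0$ and $n_0$ with the following property. Let $n\ge n_0$, $T\ge1+\delta$ and $1\le z\le2\log n$, and put
\[
f=\eta(\cdot-z),\qquad\theta=\varepsilon\min\Bigl\{Nz^{-3/2},\ \frac{\sqrt n\,e^{T(z-1)/2}}{\log n}\Bigr\}.
\]
Then there is a prior under which, for every estimator $\check\bM$ and every seminorm $|\cdot|\le\|\cdot\|_1$,
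\[
\E|\check\bM-\bM_N|\ge\tfrac14\,\theta\,|a(f)|-CT\sqrt{n\log n}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: a signed intensity.} Define $\Delta(\mu)=\int_0^\infty yj_1(y\mu)f(y)\dd y$ for $\mu>0$. By \eqref{bes} and $s$ integrations by parts,
\[
|\Delta(\mu)|=\Bigl|\int_0^\infty y^{s+1}j_{s+1}(y\mu)f^{(s)}(y)\dd y\Bigr|\le C_sz^{1/4}\mu^{-3/4}(z/\mu)^{s/2}.
\]
Taking $s=0$ for $\mu\le z$ and $s=6$ for $\mu>z$ gives
\begin{equation}\label{mass}
\int_0^\infty\mu^i|\Delta(\mu)|\dd\mu\le Cz^{i+1/2},\qquad i=0,1,2.
\end{equation}
By \cite[Theorem~5.4]{Sz}, $\int_0^\infty\pi_k(\lambda)xj_1(x\lambda)\dd\lambda=xe^{-x}Q_k(x)/k$ for $k\ge1$. Hence, for $S\ge1$,
\begin{equation}\label{mix}
\int_0^\infty\pi_k(\mu/S)\Delta(\mu)\dd\mu=a_k(f_S),\qquad f_S(x)=S^{-1}f(x/S).
\end{equation}
Take $k=1$, multiply by $S$ and let $S\to\infty$. This shows that $\int\mu\Delta(\mu)\dd\mu=0$. The function $f_S$ is supported in $[Sz,S(z+1)]$, and its derivatives of order at most three are bounded by $C$. So \eqref{pars}, with $s=3$, yields
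\begin{equation}\label{four}
\sum_k(1+k/w)^4a_k(f_S)^2\le CS^4e^{-Sz}\qquad\text{for all }w\ge z/2 .
\end{equation}

\emph{Step 2: two priors.} Let $n'=n+n^{2/3}$ and $S=N/n'$. For large $n$ we have $1\le S\le T$ and $Sz\ge Tz-T/2$. Let $\Delta_\pm$ be the positive and negative parts of $\Delta$. Define finite measures $\omega_\pm$ on $(0,\infty)$ by
\[
\omega_\pm(\mathrm d\lambda)=\omega_0(\mathrm d\lambda)+\theta S\Delta_\pm(S\lambda)\dd\lambda,\qquad
\omega_0(\mathrm d\lambda)=\frac{c_0n'}{(\log n)^2}\Bigl(1+\frac\lambda{\log n}\Bigr)^{-4}\dd\lambda .
\]
The two added terms have the same first moment, which is at most $C\varepsilon n'$ by \eqref{mass}. For small $\varepsilon$ we can therefore choose $c_0\in[3,6]$ so that
\[
\int\lambda\,\omega_\pm(\mathrm d\lambda)=n',\qquad\int\lambda^2\,\omega_\pm(\mathrm d\lambda)\le Cn\log n .
\]
Under the prior $\pm$, let $(\lambda_i)$ be a Poisson process with intensity $\omega_\pm$, and let $\Sigma=\sum_i\lambda_i$. The population has weights $\lambda_i/\Sigma$ and independent uniform labels. If $\Sigma=0$, it consists of one species with a uniform label.

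Given the population and $\Sigma$, let $\nu_1$ and $\nu_2$ be Poisson variables with means $\Sigma$ and $S\Sigma$, independent of the sample. Unconditionally, $\nu_1$ has mean $n'$ and variance at most $Cn\log n$, while $\nu_2$ has mean $N$ and variance at most $CT^2n\log n$. By the marking theorem, the coordinates of $\bM_{\nu_1}$ are independent Poisson variables, and so are those of $\bM_{\nu_2}$. Their means are, respectively,
\[
b_k^\pm=\int\pi_k(\lambda)\,\omega_\pm(\mathrm d\lambda),\qquad m_l^\pm=\int\pi_l(S\lambda)\,\omega_\pm(\mathrm d\lambda).
\]

\emph{Step 3: the basic samples are close in law.} By \eqref{mix}, $b_k^+-b_k^-=\theta a_k(f_S)$. As a function of $\lambda$, $\pi_k$ is a gamma density with mean $k+1$. Jensen's inequality thus gives
\[
b_k^\pm\ge\int\pi_k\dd\omega_0\ge cn(\log n)^{-2}(1+k/\log n)^{-4}.
\]
By the Hellinger bound and \eqref{four}, the squared total variation distance between the two laws of $\bM_{\nu_1}$ is at most
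\[
\sum_k\Bigl(\sqrt{b_k^+}-\sqrt{b_k^-}\Bigr)^2\le C\theta^2\frac{(\log n)^2}nS^4e^{-Sz}\le C\varepsilon^2T^4e^{-T/2}\le C\varepsilon^2 .
\]
Chebyshev's inequality shows that $\nu_1\ge n$ with probability tending to one. On this event, the conditional law of $(X_1,\dots,X_n)$ given $\bM_{\nu_1}$ is the same under both priors: order the $\nu_1$ observations at random, label the blocks uniformly and keep the first $n$. So, for small $\varepsilon$ and large $n$, the two laws of the basic sample are within total variation distance $1/2$.

\emph{Step 4: the targets are apart.} By \eqref{mix} with $S=1$, we have $\bm^+-\bm^-=\theta a(f)$. Step 3 implies that
\[
\E_+|\check\bM-\bm^+|+\E_-|\check\bM-\bm^-|\ge\tfrac12\theta|a(f)| .
\]
Since $\sum_llm_l^\pm=N$, the argument for \eqref{fluct} gives
\[
\E_\pm\|\bM_N-\bm^\pm\|_1\le2\E_\pm|\nu_2-N|+C\sqrt{N\log N}\le CT\sqrt{n\log n}.
\]
The equal mixture of the two priors has the stated property.
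\end{proof}

\subsection{Proof of Theorem~\ref{t1}: upper bound}

We have $z=\Lambda+O(1)$. If $z<4$, the right-hand side of \eqref{rate} is of order $N$ and the zero estimator suffices. Let $z\ge4$, so that $N\le n\log n$. The event $\nu>n$ contributes at most $Ne^{-cn^{1/3}}$ to the risk. This term and the term $C\sqrt{N\log N}$ from Lemma~\ref{l3} are negligible in \eqref{rate}, because $T\ge1+\delta$. It remains to show that
\begin{equation}\label{goal}
\E_P\|a(\Tc\hat\phi)-a(\phi)\|_1\le CNe^{-z/2}/z,
\end{equation}
with $\hat\phi$ defined by \eqref{hat} for all values of $\nu$. In the rest of this subsection we write $T$ for $T_*$, and constants depend only on $\delta$. Note that $Dg=(1-e^{-1/2})^2$, and that the three nodes of $D$ lie in $[z/2,z]$.

\medskip\noindent\emph{Bias.} A species with $Np_i=\mu$ contributes $f(y)=\mu j_1(y\mu)$ to $\phi$. By \eqref{bes},
\[
|f'(y)|\le C\mu^{3/4}y^{-5/4},\qquad|f''(y)|\le C\mu^{5/4}y^{-7/4}.
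\]
Put $b=\mu z^{-3/2}$. On $[z/2,\infty)$ we have $|f'|\le Cb$ if $\mu\ge z$, and $|f''|\le Cb$ if $\mu\le z$. In both cases $|Df|\le Cb/T$.

Let $r=\Tc f-f$. On $[0,z]$ we have $r=-(Df/Dg)g$, so $|r|+|r'|\le Cbg$. For $y>z$, the mean value theorem gives $\xi\in[z-1/T,z]$ such that
\[
r'(y)=f'(\xi)-f'(y)-T(1-e^{-1/2})\,Df/Dg .
\]
Hence $|r'(y)|\le Cb(1+y-z)$ and $|r(y)|\le Cb(1+y-z)^2$. Since $T-1\ge\delta$, it follows that $A(r)+B(r)\le Cbe^{-z/2}$. By \eqref{AB}, $\|a(r)\|_1\le C\mu e^{-z/2}/z$. Summing over the species gives
\begin{equation}\label{bias}
\|a(\Tc\phi)-a(\phi)\|_1\le CNe^{-z/2}/z .
\end{equation}

\medskip\noindent\emph{Noise.} A species observed $k\ge1$ times contributes to $\hat\phi$ the function
\[
h_k(y)=TQ_k(Ty)=e^{Ty/2}w_k(y),\qquad w_k(y)=v_k(Ty)/y .
\]
Put $W=e^{(T-1)z/2}$. We claim that
\begin{equation}\label{claim}
\|a(\Tc h_k)\|_z^2\le CT^{12}\,k\,z^{-2}W^2\qquad\text{for all }k\ge1 .
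\end{equation}
We shall use the following consequence of \eqref{Top}. If $|f|\le t$ at the three nodes, then the multiple of $g$ on $[0,z]$ and the affine piece on $(z,\infty)$ contribute at most $CTte^{-z/2}$ to $A(\Tc f)+B(\Tc f)$.

Suppose first that $k\ge Tz$. For $x=Ty\le Tz$, Lemma~\ref{l1}(b) and $v_k(0)=0$ show that each of $|v_k(x)|$, $|v_k'(x)|$ and $|v_k(x)|/x$ is at most $Ck^{3/4}x^{-1/4}$. Together with $|v_k(x)|\le C(kx)^{1/4}$, this gives, on $(0,z]$,
\[
|h_k(y)|\le CTk^{1/4}y^{-3/4}e^{Ty/2},\qquad|yh_k'(y)|\le CTk^{3/4}y^{-1/4}e^{Ty/2}.
\]
Integrating, and using $T-1\ge\delta$ and $k\ge z$, we obtain
\[
A(\Tc h_k)\le CT^2k^{1/4}z^{-3/4}W,\qquad A(\Tc h_k)+B(\Tc h_k)\le CT^2k^{3/4}z^{-5/4}W .
\]
So \eqref{claim} follows from \eqref{AB}.

Suppose next that $k<Tz$. Since $\Tc g=0$, we have $\Tc h_k=\Tc r_k$, where
\[
r_k(y)=h_k(y)-h_k(z)g(y)=e^{Ty/2}\{w_k(y)-w_k(z)\}.
\]
On $[z/2,z]$ we have $Ty>k/2$, and Lemma~\ref{l1}(a) gives
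\[
|w_k'(y)|\le\frac{T\sqrt{2k}}y+\frac{2k}{y^2}\le\frac{CT\sqrt k}z .
\]
On all of $[0,z]$, \eqref{lag} gives $|w_k|+|w_k'|\le CT^2k^2\le CT^4\sqrt k\,z^{3/2}$. We use the first bound on $[z/2,z]$ and the second on $[0,z/2]$ to get
\[
|r_k(y)|+|r_k'(y)|\le CT^5\sqrt k\,z^{-1}(1+z-y)^3e^{Ty/2},\qquad0\le y\le z .
\]
Hence $A(\Tc r_k)+B(\Tc r_k)\le CT^6\sqrt k\,z^{-1}W$, and \eqref{claim} follows again.

The species frequencies are independent, their means add up to $n_*\le n$, and $\|\cdot\|_z$ is a Hilbert norm. By \eqref{AB} and \eqref{claim},
\[
\E_P\|a(\Tc\hat\phi)-a(\Tc\phi)\|_1\le C\bigl(nT^{12}e^{Tz}/z\bigr)^{1/2}e^{-z/2}.
\]
Finally, $e^{Tz}=e^{-T}n/\log n$ and $z\le\log n$. So the last expression is at most $Cne^{-z/2}/z$. Together with \eqref{bias}, this proves \eqref{goal}.\qed

\subsection{Proof of Theorem~\ref{t1}: lower bound}

Apply Lemma~\ref{l4} with $z=\Lambda+2$ and a function $\eta$ such that $\eta(1/2)=1$. The second entry of the minimum that defines $\theta$ equals $e^{T/2}n(\log n)^{-3/2}$. Since $z\ge c(\log n)/T$, the first is at most $CT^{5/2}n(\log n)^{-3/2}$. Hence $\theta\ge cNz^{-3/2}$.

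We need a lower bound on $\|a\|_1$, where $a=a(f)$. By \eqref{four} with $S=1$ and $w=z$, and the Cauchy--Schwarz inequality,
\begin{equation}\label{up}
\sum_ll|a_l|\le Cz^{3/2}e^{-z/2}.
\end{equation}
Since $|v_l|\le2l$, the series $\sum_la_lv_l(y)$ converges uniformly. By completeness of the Laguerre system, its sum is $ye^{-y/2}f(y)$. This function vanishes at $z$ and is at least $cze^{-z/2}$ at $z+1/2$. On the other hand,
\[
|v_l(z+1/2)-v_l(z)|\le C\sqrt l\qquad\text{for all }l\ge1 .
\]
This follows from Lemma~\ref{l1}(b) if $l\ge z+1$, and from the bound on $v_l'$ in Lemma~\ref{l1}(a) otherwise. Hence $\sum_l\sqrt l\,|a_l|\ge cze^{-z/2}$. With \eqref{up} we conclude that
\[
\|a\|_1\ge\frac{(\sum_l\sqrt l\,|a_l|)^2}{\sum_ll|a_l|}\ge c\sqrt z\,e^{-z/2}.
\]
Lemma~\ref{l4} now bounds the Bayes risk from below by $cNe^{-z/2}/z-CT\sqrt{n\log n}$. The first term is at least $cTn^{1-1/(2+2\delta)}/\log n$. It therefore dominates the second for large $n$, uniformly in $T\ge1+\delta$.\qed

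\subsection{Proof of Theorem~\ref{t2}}

We have $\E_PK_N\le T\kappa$. So the event $\nu>n$ and the error $\E_P|M_{l,N}-m_l|$ of Lemma~\ref{l3} contribute at most $C\sqrt\kappa$. Since $n_*\ge n/2$, the number $\kappa_*=2+\E_PK_\nu$ is comparable with $\kappa$. Also $|F_{T_*}-F_T|\le Cn^{-1/3}$ and $\kappa\le n+2$. We may therefore prove the bound for $\E_P|\tilde M_l-m_l|$, with $(T_*,\kappa_*)$ in place of $(T,\kappa)$. We drop the asterisks.

From $|1-L_k(x)|\le2e^{x/2}$ and $|1-j_0(x)|\le\min\{2,x\}$ we get
\[
\operatorname{Var}\hat\psi(y)\le4\kappa e^{Ty},\qquad|\psi(y)|\le C(1+y)\kappa .
\]
Markov's inequality gives $\mathbb P(\hat z\ge y)\le\min\{1,\kappa e^{-Ty}\}$. The variance of $K_\nu$ is at most $\kappa$, so $\mathbb P(\hat z<y)\le4/\kappa$ whenever $e^{Ty}\le\kappa/2$. Hence $\mathbb P(\hat z<y)\le C\min\{1,\kappa^{-1/2}e^{Ty/2}\}$ for all $y\ge0$. It follows that
\begin{align*}
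\E_P|\hat\psi(y)1_{\{y\le\hat z\}}-\psi(y)|&\le\{\operatorname{Var}\hat\psi(y)\,\mathbb P(\hat z\ge y)\}^{1/2}+|\psi(y)|\,\mathbb P(\hat z<y)\\
&\le C(1+y)\min\{\kappa,\sqrt\kappa\,e^{Ty/2}\}.
\end{align*}
By \eqref{inv}, \eqref{tilde} and Lemma~\ref{l1}(c),
\[
\E_P|\tilde M_l-m_l|\le Cl\rho^{-l}\int_0^\infty(1+y)e^{-y/(1+\rho)}\min\{\kappa,\sqrt\kappa\,e^{Ty/2}\}\dd y .
\]
Let $y_1=(\log\kappa)/T$. Apart from the factor $1+y$, the integrand is log-linear on $[0,y_1]$, and its values at the two endpoints are at most $\kappa^{1-F_T(\rho)}$. Beyond $y_1$ it decays at least like $e^{-(y-y_1)/2}$. So the integral is at most $C\kappa^{1-F_T(\rho)}(\log\kappa)^2$.\qed

\subsection{Proof of Theorem~\ref{t3}}

Write $\gamma=\gamma(T,\beta)$. The upper bound follows from Theorem~\ref{t2}, with a fixed $\rho$ that nearly attains \eqref{gamma}. For $M_{\le l,N}$ one sums over $j\le l$. For the lower bound, note that $\gamma\le1/2$, with equality only if $\beta=0$.

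\medskip\noindent\emph{Case 1: $\gamma<1/2$ and $\kappa=n$.} For $u\ge0$ let
\[
I(u)=\sup_{0<\rho\le1}\Bigl\{\frac u{1+\rho}+\beta\log\rho\Bigr\}.
\]
This function is Lipschitz. The expression in braces is affine in $u$ and concave in $\log\rho$, so the minimax theorem gives
\begin{equation}\label{dual}
\min_{0\le u\le1/T}\Bigl\{\frac{1-Tu}2+I(u)\Bigr\}=\gamma .
\end{equation}
Fix $u\in(0,1/T]$ with $u\ne4\beta$. We claim that there are $w\in(0,1]$ and $z=u\log n+O(1)$ such that $Q_l$ has constant sign on $[z,z+w]$ and satisfies there
\begin{equation}\label{PR}
e^{-y}|Q_l(y)|\ge n^{-I(u)-o(1)}.
\end{equation}
The same holds with $1-L_l$ in place of $Q_l$, possibly with another $z$.

If $\beta=0$, then $I(u)=u$. The zeros of $L_d^{(\alpha)}$ lie in $(0,4d+2\alpha+2)$. For $d\le l$, $\alpha\in\{0,1\}$ and $y\ge8l+8$, this gives $|L^{(\alpha)}_d(y)|\ge(y/2)^d/d!\ge4^d$. The claim follows.

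If $\beta>0$, we use the Plancherel--Rotach formulae \cite[Theorem~8.22.8]{Sz}. Put $d'=d+(\alpha+1)/2$. Uniformly for $y/(4d')$ in compact subsets of $(0,1)$ and of $(1,\infty)$, respectively, they state that
\[
(-1)^de^{-y/2}L_d^{(\alpha)}(y)=\frac{c_d(y)}{\sqrt d}\times\begin{cases}\sin\{d'(\sin2\vartheta-2\vartheta)+3\pi/4\}+O(1/d),&y=4d'\cos^2\vartheta,\\ \exp\{d'(2\vartheta-\sinh2\vartheta)\},&y=4d'\cosh^2\vartheta,\end{cases}
\]
where $c_d(y)$ lies between two positive constants.

If $u<4\beta$, the phase of the sine has derivative $(\tan\vartheta)/2$ in $y$, which is bounded above and below. So within $O(1)$ of $u\log n$ there is an interval of fixed length on which the sine exceeds $1/2$. There $e^{-y}|L_d^{(\alpha)}(y)|=n^{-u/2+o(1)}$, and $u/2\le I(u)$.

If $u>4\beta$, put $\rho=e^{-2\vartheta}$. Then
\[
y/2-d'(2\vartheta-\sinh2\vartheta)=y/(1+\rho)+d'\log\rho\le(I(u)+o(1))\log n .
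\]
This proves \eqref{PR} for $Q_l$ and for $L_l$. Since $I(u)<u$ when $\beta>0$, we have $|L_l|\to\infty$ on the interval, and the claim also holds for $1-L_l$.

Now take a nonzero $\eta\ge0$ supported in $[0,w]$, and $f=\eta(\cdot-z)$. By \eqref{al}, $\sum_{j\le l}a_j(f)=\int e^{-y}(1-L_l)f\dd y$. So, with the appropriate $z$, either $|a_l(f)|$ or $|\sum_{j\le l}a_j(f)|$ can be made at least $n^{-I(u)-o(1)}$. In Lemma~\ref{l4} we have $\theta=n^{(1+Tu)/2+o(1)}$. The minimax risk is therefore at least
\[
n^{1-\{(1-Tu)/2+I(u)\}-o(1)}-n^{1/2+o(1)}.
\]
Let $u$ approach a minimizer in \eqref{dual}. As $\gamma<1/2$, the risk is at least $n^{1-\gamma-o(1)}$.

\medskip\noindent\emph{Case 2: $\gamma<1/2$ and general $\kappa$.} Put $q=\kappa/(2n)$, $n_1=\lceil\kappa/2+\kappa^{2/3}\rceil$ and $N_1=\lfloor Nq\rfloor$, so that $N_1/n_1\to T$. Given any population $P'$, let $P=qP'+(1-q)\delta_x$, where $x$ is a label drawn uniformly at random. Then $\E_PK_n\le1+\kappa/2\le\kappa$.

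A sample from $P$ is obtained by marking positions independently with probability $q$, and filling the marked ones with successive draws from $P'$. Except with probability $e^{-c\kappa^{1/3}}$, the first $n$ positions use at most $n_1$ of these draws. The counts of the first $N$ positions differ from those of the first $N_1$ draws by $O(\sqrt\kappa)$ in expected $\ell_1$ distance. So an estimator for the sizes $(n,N)$ and the restricted class gives one for the sizes $(n_1,N_1)$ and all populations, at an extra cost $O(\sqrt\kappa)$. Case 1 now gives the lower bound $\kappa^{1-\gamma-o(1)}$.

\medskip\noindent\emph{Case 3: $\gamma=1/2$.} Here $l=o(\log\kappa)$. Take $\lfloor\kappa/(3l)\rfloor$ pairs of species, each species having probability $l/(2N)$, and give the remaining mass to one more species. This population has at most $\kappa$ species. Call a pair \emph{good} if it is absent from the basic sample and occurs exactly $2l$ times in the additional one. Each pair is good with probability $e^{-O(l)}$. So the number $G$ of good pairs has mean $\kappa^{1-o(1)}$. Its variance is $O(\kappa)$ by the Efron--Stein inequality.

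Condition on everything except which member of its pair is taken by each observation in a good pair. Then $\Theta$ is a constant plus a sum of $G$ independent variables with values in $\{0,1,2\}$. Each equals $2$ with probability $\binom{2l}l4^{-l}\in[c/\sqrt l,1/2]$, and so has variance at least $c/\sqrt l$. By comparison of second and fourth moments, when $G\ge\sqrt l$ the mean distance of this sum from any constant is at least $c(G/\sqrt l)^{1/2}$. Hence the risk is at least $\kappa^{1/2-o(1)}$. The same argument applies to $U_{l,m}$.\qed

\subsection{Proof of Corollary~\ref{c1}}

Let $w_l=(m)_{[l]}/(N)_{[l]}\le(m/N)^l$ for $l\le m$, and $w_l=0$ otherwise. By exchangeability, $\E_PU_{l,m}=w_l\E_PM_{l,N}$. Changing one observation changes $U_{l,m}$ and $M_{l,N}$ by at most $2$. The Efron--Stein inequality thus gives
\begin{equation}\label{thin}
\E_P|U_{l,m}-w_lM_{l,N}|\le\min\{C\sqrt N,\ 2N(m/N)^l\}.
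\end{equation}
The sum of these bounds over $l$ is $O(\sqrt n\log n)$. Put $\rho_0=1-1/T$, so that $F_T(\rho_0)=\min\{1/2,1/(2T-1)\}$.

For the upper bound, estimate $U_{l,m}$ by $w_l\tilde M_l$. Apply Theorem~\ref{t2} with a fixed $\rho\in(\rho_0,1]$, sum over $l$, and let $\rho$ decrease to $\rho_0$.

For the lower bound, Case 3 above with $l=1$ suffices if $F_T(\rho_0)=1/2$. Suppose that $F_T(\rho_0)<1/2$. Since $F_T$ is concave and nonincreasing in $\log\rho$, there is $\beta\ge0$ with $\gamma(T,\beta)=F_T(\rho_0)+\beta\log\rho_0$. Take $l=1+\lfloor\beta\log n\rfloor$, so that $w_l=n^{\beta\log\rho_0+o(1)}$. Any $\check U_l$ gives the estimator $\check U_l/w_l$ of $M_{l,N}$. By Theorem~\ref{t3} and \eqref{thin},
\[
\sup_P\E_P|\check U_l-U_{l,m}|\ge w_l\,n^{1-\gamma(T,\beta)-o(1)}-C\sqrt N=n^{1-F_T(\rho_0)-o(1)}.\qed
\]

\subsection{Proof of Proposition~\ref{p1}}

Consider a partition of $\{1,\dots,N\}$ that extends the observed one, has $k$ blocks and contains the block $\{n+1,n+2\}$. Move $n+2$ to another block, of size $n_i$. This leaves $k$ and the observed partition unchanged, and multiplies \eqref{gibbs} by $(n_i-\sigma)/(1-\sigma)$. These factors add up to
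\[
\frac{N-2-(k-1)\sigma}{1-\sigma}\ge N-2 .
\]
The partitions so obtained are all distinct and contain the block $\{n+1\}$. Hence, conditionally on the basic sample, $\{n+1\}$ is at least $N-2$ times as likely to be a block as $\{n+1,n+2\}$. By exchangeability,
\[
\hat U_2\le\frac{m-1}{2(N-2)}\,\hat U_1\le\frac12\hat U_1,
\]
whatever $\sigma$ and $V$ are. The loss is therefore at least $U_{2,m}-U_{1,m}/2$. For the given population, both $\E_PU_{1,m}$ and $\E_PU_{2,m}$ equal $(1+o(1))me^{-2N/m}$.\qed

\begin{thebibliography}{99}
\bibitem{AW} Askey, R. and Wainger, S. (1965). Mean convergence of expansions in Laguerre and Hermite series. \emph{Amer. J. Math.} \textbf{87} 695--708.
\bibitem{BFN} Balocchi, C., Favaro, S. and Naulet, Z. (2022). Bayesian nonparametric inference for ``species-sampling'' problems. arXiv:2203.06076.
\bibitem{BH} Barbour, A. D. and Hall, P. (1984). On the rate of Poisson convergence. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{95} 473--480.
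\bibitem{CFNP} Camerlenghi, F., Favaro, S., Naulet, Z. and Panero, F. (2021). Optimal disclosure risk assessment. \emph{Ann. Statist.} \textbf{49} 723--744.
\bibitem{CG} Comte, F. and Genon-Catalot, V. (2015). Adaptive Laguerre density estimation for mixed Poisson models. \emph{Electron. J. Stat.} \textbf{9} 1113--1149.
\bibitem{ET} Efron, B. and Thisted, R. (1976). Estimating the number of unseen species: How many words did Shakespeare know? \emph{Biometrika} \textbf{63} 435--447.
\bibitem{Er} Eriksson, E. (2026). The unseen species problem revisited. arXiv:2602.08769.
\bibitem{FLP} Favaro, S., Lijoi, A. and Pr\"unster, I. (2013). Conditional formulae for Gibbs-type exchangeable random partitions. \emph{Ann. Appl. Probab.} \textbf{23} 1721--1754.
\bibitem{FN} Favaro, S. and Naulet, Z. (2023). Near-optimal estimation of the unseen under regularly varying tail populations. \emph{Bernoulli} \textbf{29}. arXiv:2104.03251.
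\bibitem{GP} Gnedin, A. and Pitman, J. (2006). Exchangeable Gibbs partitions and Stirling triangles. \emph{J. Math. Sci.} \textbf{138} 5674--5685.
\bibitem{GT} Good, I. J. and Toulmin, G. H. (1956). The number of new species, and the increase in population coverage, when a sample is increased. \emph{Biometrika} \textbf{43} 45--63.
\bibitem{HL} Hao, Y. and Li, P. (2020). Optimal prediction of the number of unseen species with multiplicity. \emph{Advances in Neural Information Processing Systems} \textbf{33}.
\bibitem{He} Hengartner, N. W. (1997). Adaptive demixing in Poisson mixture models. \emph{Ann. Statist.} \textbf{25} 917--928.
\bibitem{JPW} Jana, S., Polyanskiy, Y. and Wu, Y. (2020). Extrapolating the profile of a finite population. \emph{Proceedings of the 33rd Conference on Learning Theory}, PMLR \textbf{125}.
\bibitem{LMP} Lijoi, A., Mena, R. H. and Pr\"unster, I. (2007). Bayesian nonparametric estimation of the probability of discovering new species. \emph{Biometrika} \textbf{94} 769--786.
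\bibitem{DLMF} Olver, F. W. J., Lozier, D. W., Boisvert, R. F. and Clark, C. W., eds. (2010). \emph{NIST Handbook of Mathematical Functions}. Cambridge Univ. Press.
\bibitem{OSW} Orlitsky, A., Suresh, A. T. and Wu, Y. (2016). Optimal prediction of the number of unseen species. \emph{Proc. Natl. Acad. Sci. USA} \textbf{113} 13283--13288.
\bibitem{Pi} Pitman, J. (2006). \emph{Combinatorial Stochastic Processes}. Lecture Notes in Math. \textbf{1875}. Springer, Berlin.
\bibitem{PW} Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
\bibitem{Sz} Szeg\H{o}, G. (1975). \emph{Orthogonal Polynomials}, 4th ed. Amer. Math. Soc., Providence, RI.
\bibitem{Th} Thangavelu, S. (1993). \emph{Lectures on Hermite and Laguerre Expansions}. Princeton Univ. Press.
\bibitem{WY} Wu, Y. and Yang, P. (2019). Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann. Statist.} \textbf{47} 857--883.
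\end{thebibliography}

\end{document}
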